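\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Fact}[Thm]{Fact}
\theoremstyle{remark}
\newtheorem{Rmq}[Thm]{Remark}
\newcommand{\m}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\lambda}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\begin{document}
\title{Convolution and square in abelian groups:\\ the normalized critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A number $\la$ is critical on an abelian group $G$ of odd order if the equation $f\!*\!f(2x)=\la f(x)^2$ has a non-zero solution on $G$. We determine the set of all ratios $\la/\sqrt{|G|}$: it consists of the algebraic numbers congruent to $1$ or $i$ modulo $2$. If $f$ is required to equal its conjugate Fourier transform, one gets exactly those of modulus one. The groups $\m F_p^{2n}$ give exactly the $p$-units congruent to $1$ modulo $2$. In particular, every number field is generated by a critical value.
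\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Critical values}

For a finite abelian group $G$ of odd order $d$ and a function $f:G\to\m C$, put
\[
\textstyle Qf(x):=f\!*\!f(2x)=\sum\limits_{y\in G}f(x+y)f(x-y).
\]
Following Benoist \cite{BI}, a non-zero $f$ with $Qf=\la f^2$ is called \emph{$\la$-critical}, and $\la$ is then a \emph{critical value} of $G$. These values form a finite set $\mc C_G$. The problem raised in \cite{BI,BII,BIII} is to understand which numbers occur. The following restrictions are known.

\begin{Fact}[{\cite[Prop. 2.1]{BI}}]\label{fact}
Let $\la\in\mc C_G$. Then $\frac{\la-1}{2}$ is an algebraic integer and $|\la|\leq d$. The number $d/\la$ and the Galois conjugates of $\la$ belong to $\mc C_G$.
\end{Fact}

In the other direction, Benoist constructed critical values from theta functions on elliptic curves \cite{BI} and on abelian varieties with complex multiplication \cite{BII}, and from Gauss and Jacobi sums \cite{BIII}. These are \emph{Weil numbers}: all their conjugates have modulus $\sqrt d$. He also found some values which are not Weil numbers, either from functions that are constant outside $0$ or by computer.

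We will show that, once the size of $G$ is scaled out, the integrality conditions of Fact \ref{fact} are the only constraints.

\subsection{Normalized critical values}

For $\la\in\mc C_G$, we call $\la/\sqrt d$ a \emph{normalized critical value} of $G$. This is the value one gets when convolution is defined with the self-dual Haar measure.

Algebraic numbers are viewed in $\m C$. An algebraic number $t$ is \emph{odd} if $\frac{t-1}{2}$ is integral at every place above $2$. The odd numbers form a multiplicative group which is stable under Galois conjugation and contains the odd integers. For a set $S$ of primes, $t$ is an \emph{$S$-unit} if it is a unit at every finite place not above $S$. When $S=\{p\}$ we say \emph{$p$-unit}.

\begin{Thm}\label{thmall}
A complex number $t$ is a normalized critical value of some finite abelian group of odd order if and only if $t$ or $it$ is an odd algebraic number.
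\end{Thm}

This follows from a more precise statement, which controls the primes dividing $|G|$.

\begin{Thm}\label{thmS}
Let $S$ be a non-empty set of odd primes. For $t\in\m C$, the following are equivalent.\\
$(i)$ $t$ is a normalized critical value of an abelian group whose order is a square and has all its prime factors in $S$.\\
$(ii)$ $t$ is a normalized critical value of a finite product of groups $\m F_p^{2n}$ with $p\in S$.\\
$(iii)$ $t$ is an odd $S$-unit.
\end{Thm}

Normalized critical values multiply under $(f_1,f_2)\mapsto f_1\otimes f_2$, and the indicator function of a line in $\m F_p^2$ has normalized value $1$. Hence, for each odd prime $p$, the finite sets $p^{-n}\mc C_{\m F_p^{2n}}$ increase with $n$. Theorem \ref{thmS} says that their union is the whole group of odd $p$-units.

\subsection{Fourier transform}

A symmetric non-degenerate pairing ${\bf e}:G\times G\to\m S^1$ defines a conjugate Fourier transform
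\[
\textstyle f^\dagger(x):=\frac1{\sqrt d}\sum\limits_{y\in G}\ol{f(y)}\,{\bf e}(x,y).
\]
It is an antilinear involution, and it sends $\la$-critical functions to $d/\ol\la$-critical functions. As in \cite[\S4.3]{BIII}, let $\mc B_G$ be the set of $\la$ for which there are such a pairing and a $\la$-critical function $f$ with $f^\dagger=f$. We call these values \emph{self-dual}. They satisfy $|\la|=\sqrt d$.

The main theorem of \cite{BIII} states that the values found in \cite{BI} are self-dual. That paper then asks whether self-dual values are Weil numbers, and gives a computer counterexample on $\m Z/17\m Z$. Here is the general picture.

\begin{Thm}\label{thmdual}
The numbers $\la/\sqrt{|G|}$, with $|G|$ odd and $\la\in\mc B_G$, are exactly the numbers $t$ of modulus $1$ such that $t$ or $it$ is odd. Moreover, Theorem \ref{thmS} remains true if one requires self-dual values in $(i)$ and $(ii)$ and adds the condition $|t|=1$ to $(iii)$.
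\end{Thm}

No condition is imposed on the moduli of the other conjugates of $t$.

\begin{Cor}\label{corfields}
$a)$ A complex number $\alpha$ is odd if and only if $N\alpha$ is a critical value for some odd integer $N\geq1$.\\
$b)$ Every number field is generated by a critical value.\\
$c)$ A non-real number field $K\subset\m C$ is generated by a self-dual critical value if and only if $\ol K=K$.
\end{Cor}

\subsection{Examples}

Let $p$ be an odd prime. The following statements hold for all large $n$.

\medskip\noindent
$\star$ The number $p^n(2+\sqrt5)$ is critical on $\m F_p^{2n}$.

\noindent
$\star$ The number $17^n(1+2\sqrt[3]{2})$ is critical on $\m F_{17}^{2n}$.

\noindent
$\star$ The number $p^nt$, with $t=2-\sqrt5+i\sqrt{4\sqrt5-8}$, is self-dual on $\m F_p^{2n}$. Indeed $t$ is a unit of modulus $1$, and it is odd because $(t-1)^2=4t\cdot\frac{1-\sqrt5}{2}$. It is conjugate to a Salem number, so $p^nt$ is not a Weil number.

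\medskip
The normalization cannot be dropped. By Fact \ref{fact}, all conjugates of a critical value have modulus at least $1$, so that $2+\sqrt5$ itself is never critical. We do not determine the least $N$ in Corollary \ref{corfields}, nor the set $\mc C_G$ for a given $G$. Our groups have very large rank, and the analogous classification for cyclic groups is left open.

\subsection{Organization}

The proof uses no theta functions. In Section \ref{secnet} we show that the critical equation may be solved on an arbitrary network of affine spaces instead of a group. In Section \ref{secglue} we build the required networks out of planes over finite fields. In Section \ref{secproof} we deduce the results stated above and discuss locally compact groups.

Several tools are borrowed. Estes \cite{Estes} and Salez \cite{Salez} proved that every totally real algebraic integer is an eigenvalue of a graph and of a tree, respectively. Our study of the sets $Z_t$ in Section \ref{secglue} is inspired by Salez's recursion on rooted trees. Functions that are constant on the lines of a plane come from Dillon's partial spreads \cite{Dillon}, and the partial Fourier transform of Section \ref{secpartial} is a variant of the Maiorana--McFarland construction \cite{McF}. Our embedded networks are affine versions of the transverse sets of \cite{BGM}, and our covers are voltage covers in the sense of \cite{GT}.

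\section{Networks and critical functions}\label{secnet}

\begin{quotation}
In this section $p$ is an odd prime. We reduce the construction of critical functions on $\m F_p^{2n}$ to a gluing problem.
\end{quotation}

\subsection{Networks}

A \emph{network} is a finite bipartite graph, possibly with multiple edges, in which the set $X_v$ of edges at each vertex $v$ is given the structure of a non-empty affine space over $\m F_p$. The two kinds of vertices are called \emph{rows} and \emph{columns}. We write $X$ both for the network and for its set of edges. An edge $e$ joins a row ${\sf r}(e)$ to a column ${\sf c}(e)$. No compatibility is required between the affine structures of the rows and those of the columns.

For $F:X\to\m C$ and $e\in X$, set
\[
\textstyle Q_{\sf r}F(e):=\sum F(e')F(e''),
\]
the sum being over the ordered pairs $(e',e'')$ in $X_{{\sf r}(e)}$ whose midpoint is $e$. Define $Q_{\sf c}F$ in the same way with columns. The network is \emph{$t$-critical} if there is a non-zero $F$ such that
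\begin{equation}\label{eqnet}
Q_{\sf r}F=t\,Q_{\sf c}F.
\end{equation}

\begin{Prop}\label{pronet}
If there exists a $t$-critical network, then $t$ is a normalized critical value of $\m F_p^{2n}$ for some $n$.
\end{Prop}

A subset $X\subset\m F_p^n\times\m F_p^n$ whose non-empty slices $\{x\mid(x,b)\in X\}$ and $\{b\mid(x,b)\in X\}$ are affine subspaces is a network. Its rows are the slices of the first kind and its columns are those of the second kind. We call such a network \emph{embedded}.

A \emph{cover} of $X$ is a network $Y$ with a surjective graph morphism $Y\to X$ which sends rows to rows and columns to columns, and induces an affine bijection on the edges at each vertex. A solution of \eqref{eqnet} pulls back to a solution on any cover. Proposition \ref{pronet} is therefore a consequence of the next two lemmas.

\begin{Lem}\label{lemfourier}
If an embedded network $X\subset\m F_p^n\times\m F_p^n$ is $t$-critical, then $p^nt$ is critical on $\m F_p^{2n}$.
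\end{Lem}

\begin{Lem}\label{lemembed}
Every network has a cover which is isomorphic to an embedded network.
\end{Lem}

\subsection{Partial Fourier transform}\label{secpartial}

\begin{proof}[Proof of Lemma \ref{lemfourier}]
Extend the solution $F$ by zero outside $X$, and put
\[
\textstyle Q_1F(x,b)=\sum\limits_yF(x\!+\!y,b)F(x\!-\!y,b),\qquad
Q_2F(x,b)=\sum\limits_cF(x,b\!+\!c)F(x,b\!-\!c).
\]
On $X$ these functions are $Q_{\sf r}F$ and $Q_{\sf c}F$. Outside $X$ they vanish, because an affine subspace contains the midpoint of any two of its points. Hence $Q_1F=t\,Q_2F$ everywhere.

Let $\zeta=e^{2i\pi/p}$ and $f(x,u):=\sum_bF(x,b)\,\zeta^{b\cdot u}$. This function is non-zero, and the orthogonality of characters gives
\[
\textstyle Qf(x,u)=p^n\sum\limits_bQ_1F(x,b)\,\zeta^{2b\cdot u},\qquad
f(x,u)^2=\sum\limits_bQ_2F(x,b)\,\zeta^{2b\cdot u}.
\]
Thus $Qf=p^nt\,f^2$.
\end{proof}

\subsection{Covers}

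Fix a finite field $\m F$ of characteristic $p$ with $|\m F|\geq|X_v|$ for every vertex $v$. To any network $Y$ we attach a cover $\widetilde Y$. Its vertices are the pairs $(v,a)$ and its edges are the pairs $(e,a)$, where $a$ runs over the functions $Y\to\m F$. The edge $(e,a)$ joins the row $({\sf r}(e),a)$ to the column $({\sf c}(e),a+\delta_e)$. The affine structures are lifted from $Y$.

Each function $g:Y\to\m F$ defines a function $w_g(v,a):=\sum_eg(e)a(e)$ on the vertices of $\widetilde Y$. For every edge $\tilde e$ above $e$, one has
\begin{equation}\label{eqprim}
w_g({\sf c}(\tilde e))=w_g({\sf r}(\tilde e))+g(e).
\end{equation}

A function $w$ on the columns of a network is \emph{row-affine} if $e\mapsto w({\sf c}(e))$ is $\m F_p$-affine on the edges of each row. \emph{Column-affine} functions on the rows are defined symmetrically. Both properties are preserved by pull-back to a cover.

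\begin{proof}[Proof of Lemma \ref{lemembed}]
Put $Y:=\widetilde X$. We show that $\widetilde Y$ is embedded.

\emph{First step: a coordinate along the rows.} Choose $g_0:X\to\m F$ which is affine and injective on each row, and let $\xi$ be the function $w_{g_0}$ on the columns of $Y$. Write $\xi(e)$ for $\xi({\sf c}(e))$. By \eqref{eqprim}, the map $e\mapsto\xi(e)$ is affine and injective on each row of $Y$. We also write $\xi$ for its pull-back to $\widetilde Y$.

\emph{Second step: row-affine functions separate the columns of $\widetilde Y$.} Let $g:Y\to\m F$, and let $w$ be an $\m F$-valued function on the columns of $\widetilde Y$ such that
\begin{equation}\label{eqw}
w({\sf c}(\tilde e))-g(e)\ \text{ is constant along each row of }\widetilde Y.
\end{equation}
Fix $y\in\m F$. For a row $b$ of $Y$, let $\gamma_b:=g(e)$ if there is an edge $e\in Y_b$ with $\xi(e)=y$, and $\gamma_b:=0$ otherwise. There is at most one such edge, so we can define $h:Y\to\m F$ in such a way that
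\[
g(e)+(\xi(e)-y)\,h(e)=\gamma_{{\sf r}(e)}\qquad\text{for all }e\in Y.
\]
Consider the function $P_y:=w+(\xi-y)\,w_h$ on the columns of $\widetilde Y$. Along a row $\tilde b$ above $b$, Formulas \eqref{eqprim} and \eqref{eqw} give
\[
P_y({\sf c}(\tilde e))={\rm constant}+\gamma_b+(\xi(e)-y)\,w_h(\tilde b).
\]
Hence $P_y$ is row-affine.

Suppose now that two columns of $\widetilde Y$ are not separated by any row-affine function with values in $\m F$. Then $\xi$ takes the same value $y$ on both, and $P_y=w$ at these two columns. So $w$ does not separate them either. Condition \eqref{eqw} is satisfied by each coordinate $w(c,a)=a(e_0)$, with $g=\delta_{e_0}$. It is also satisfied by the pull-back of any function $w_0$ on the columns of $Y$, with $g=w_0\circ{\sf c}$. These functions together separate all columns. The two columns are therefore equal.

\emph{Third step: the embedding.} Exchanging rows and columns, and replacing $w_g$ by $-w_g$, we see in the same way that column-affine functions separate the rows of $\widetilde Y$. For $n$ large we thus have an injective row-affine map $\alpha$ from the columns to $\m F_p^n$, and an injective column-affine map $\alpha'$ from the rows to $\m F_p^n$. By the first step, $\widetilde Y$ has no multiple edges. Hence
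\[
\tilde e\mapsto\big(\alpha({\sf c}(\tilde e)),\alpha'({\sf r}(\tilde e))\big)
\]
is injective. The non-empty slices of its image are the images of the rows and of the columns under injective affine maps. This proves the lemma.
\end{proof}

\section{Gluing planes}\label{secglue}

\begin{quotation}
In this section we prove the following proposition, which is the core of Theorem \ref{thmS}.
\end{quotation}

\begin{Prop}\label{promain}
Let $t$ be an odd $p$-unit with no real conjugate. Then there exists a $t$-critical network over $\m F_p$.
\end{Prop}

Throughout the section, $K=\m Q(t)$, $\mc O$ is its ring of integers, and $K_{\m R}:=K\otimes\m R\simeq\m C^k$. Note that $1/t$ satisfies the same hypotheses as $t$.

\subsection{Profiles}

We work in the $\m Q$-vector space having as a basis the symbols $[x,y]$, with $x,y\in\m C$. A \emph{profile} is an element
\[
\textstyle\mu(\ph,j):=\sum\limits_{v\in V}\,[\ph(v),\,p^jQ\ph(v)],
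\]
where $V$ is a finite $\m F_p$-vector space, $\ph:V\to\m C$ is any function, and $j\in\m Z$. Let $\mc P$ be the cone of linear combinations of profiles with non-negative rational coefficients. Taking $V=0$ shows that $[1,p^j]\in\mc P$. Let $T_u$ be the linear map $[x,y]\mapsto[x,uy]$.

\begin{Lem}\label{lemglue}
Let $\mu,\mu'\in\mc P$ satisfy $\mu=T_t\mu'$. If $\mu$ involves a symbol $[x,y]$ with $x\neq0$, then there exists a $t$-critical network.
\end{Lem}

\begin{proof}
After applying a power of $T_p$ to $\mu$ and $\mu'$, we may assume that only exponents $j\geq0$ occur. For $j\geq0$, the function $\ph\otimes{\bf 1}$ on $V\times\m F_p^j$ satisfies $\mu(\ph\otimes{\bf 1},0)=p^j\mu(\ph,j)$. After clearing denominators, we may thus write $\mu=\sum_a\mu(\ph_a,0)$ and $\mu'=\sum_b\mu(\ph'_b,0)$, with functions $\ph_a$ on $V_a$ and $\ph'_b$ on $V'_b$.

The equality $\mu=T_t\mu'$ means that there is a bijection $v\mapsto v'$ from $\bigsqcup V_a$ to $\bigsqcup V'_b$ such that $\ph(v)=\ph'(v')$ and $Q\ph(v)=t\,Q\ph'(v')$. Take the $V_a$ as rows, the $V'_b$ as columns, and the pairs $(v,v')$ as edges. The function $F(v,v')=\ph(v)$ is non-zero and solves \eqref{eqnet}.
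\end{proof}

We introduce the cone $\mc K_t$ and the set $Z_t$ given by
\[
\mc K_t:=\mc P-T_t\mc P,\qquad Z_t:=\{\be\in K\mid -[1,\be]\in\mc K_t\}.
\]
One may think of $\be\in Z_t$ as a partial network which can be attached to any point of a row where $Q\ph=\be\ph^2$.

The cones $\mc P$ and $\mc K_t$ are stable under $T_p^{\pm1}$ and under the maps $[x,y]\mapsto[cx,c^2y]$, for $c\in\m C$. Moreover $\mc K_{1/t}=-T_{1/t}\mc K_t$. Therefore:
\begin{gather}
t\in Z_t\quad\text{and}\quad p^{\pm1}Z_t=Z_t,\label{eqZ1}\\
\be\in Z_t\ \Longrightarrow\ -[x,\be x^2]\in\mc K_t\ \text{ for all }x\in\m C,\label{eqZ2}\\
\be\in Z_{1/t}\ \Longleftrightarrow\ [x,t\be x^2]\in\mc K_t\ \text{ for all }x\in\m C\qquad(\be\in K).\label{eqZ3}
\end{gather}
If $1\in Z_t$, there is a relation $\mu+[1,1]=T_t\mu'$ with $\mu,\mu'\in\mc P$. If $1\in Z_{1/t}$, there is a relation $\mu=T_t(\mu'+[1,1])$. In both cases Proposition \ref{promain} follows from Lemma \ref{lemglue}. So \emph{we assume from now on that $1$ belongs neither to $Z_t$ nor to $Z_{1/t}$.}

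\subsection{Lines of a plane}

All our further profiles come from one formula. Let $r>1$ be a power of $p$, and set $m:=\frac{r+1}{2}$.

\begin{Lem}\label{lemplane}
Let $\eps,x_0,\dots,x_r\in\m C$. Put $s=\sum x_i$, $q=\sum x_i^2$, $g=\frac{s^2-q}{r}$ and $o=r\eps+s$. Then
\begin{equation}\label{eqplane}
\textstyle\big[o,\frac{o^2+(r-1)q}{r}\big]\;+\;(r-1)\sum\limits_{i=0}^r\,[x_i,\;x_i^2+2\eps x_i+g]\;\in\;\mc P.
\end{equation}
\end{Lem}

\begin{proof}
Let $L_0,\dots,L_r$ be the $\m F_r$-lines through $0$ in $\m F_r^2$, and let $\ph=r\eps\,\delta_0+\sum x_i{\bf 1}_{L_i}$. One has ${\bf 1}_{L_i}*{\bf 1}_{L_i}=r{\bf 1}_{L_i}$, and ${\bf 1}_{L_i}*{\bf 1}_{L_j}={\bf 1}$ for $i\neq j$. Hence
\[
\textstyle Q\ph=r^2\eps^2\delta_0+r\sum\,(x_i^2+2\eps x_i){\bf 1}_{L_i}+(s^2-q){\bf 1}.
\]
At the origin, $\ph=o$ and $Q\ph=o^2+(r-1)q$. So \eqref{eqplane} is the profile $\mu(\ph,j)$ with $p^j=1/r$.
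\end{proof}

\subsection{Inverse cubes}

We first show that $Z_t$ is large at the archimedean places. Let $D_t$ be the closure of $Z_t\smallsetminus\{0\}$ in $K_{\m R}^*\simeq(\m C^*)^k$.

\begin{Lem}\label{lemcube}
Let $y\in K_{\m R}$ be a convex combination of finitely many elements $y_j=\frac1{\be_j-1}$ with $\be_j\in Z_t$. If $y$ and $1+y$ are invertible, then $t^{-1}\big(\frac y{1+y}\big)^3$ belongs to $D_{1/t}$.
\end{Lem}

\begin{proof}
Write $y=\sum\theta_jy_j$. For each $r$, choose integers $m_j\geq0$ with sum $m$, in such a way that $m_j/m\to\theta_j$ as $r\to\infty$. Put
\[
\textstyle\sigma_1=2\sum m_jy_j,\qquad\sigma_2=4\sum m_jy_j^2.
\]
In $K_{\m R}$ one has $\sigma_1/r\to y$ and $\sigma_2=O(r)$. For $r$ large, $r+\sigma_1\neq0$, and we set $g:=\frac{\sigma_1^2-\sigma_2}{r+\sigma_1}$.

The equation $\be_jx^2=x^2+2x+g$ has two complex roots, counted with multiplicity. Their sum is $2y_j$ and the sum of their squares is $4y_j^2+2gy_j$. Let $x_0,\dots,x_r$ be the list of these roots, the $j$-th pair being repeated $m_j$ times, and take $\eps=1$ in Lemma \ref{lemplane}. Then
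\[
s=\sigma_1,\qquad o=r+\sigma_1,\qquad q=\sigma_2+g\sigma_1=\frac{r\sigma_2+\sigma_1^3}{r+\sigma_1},
\]
and $\frac{s^2-q}{r}$ is indeed equal to $g$. Each symbol under the sum in \eqref{eqplane} has the form $[x,\be_jx^2]$, so it can be cancelled by \eqref{eqZ2}. Rescaling the remaining symbol, we get $[1,z_r]\in\mc K_t$, where
\[
z_r=\frac1r+\frac{r-1}{r}\cdot\frac{r\sigma_2+\sigma_1^3}{(r+\sigma_1)^3}\ \in K.
\]
By \eqref{eqZ3}, $z_r/t$ belongs to $Z_{1/t}$. Finally $z_r\to\big(\frac y{1+y}\big)^3$ in $K_{\m R}$.
\end{proof}

\begin{Lem}\label{lemtorus}
The set $D_t$ contains a torus $\{(\rho_1e^{i\theta_1},\dots,\rho_ke^{i\theta_k})\mid\theta\in\m R^k\}$ with $0<\rho_l<1$ for all $l$.
\end{Lem}

\begin{proof}
Let $n=[K:\m Q]$. By \eqref{eqZ1}, we may use the elements $y_j=\frac1{p^jt-1}$ in Lemma \ref{lemcube}. The elements $y_1,\dots,y_n$ are linearly independent over $\m Q$. Indeed, a non-trivial relation would give, after clearing denominators, a non-zero rational polynomial of degree less than $n$ vanishing at $t$. Since $y_j\to0$, the convex hull of $y_1,\dots,y_n,y_J$ has non-empty interior in $K_{\m R}$ for $J$ large. By Lemma \ref{lemcube}, $D_{1/t}$ has non-empty interior. By symmetry, so does $D_t$.

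With a single $\be_j=\be\neq0$, one has $\frac y{1+y}=\be^{-1}$. Lemma \ref{lemcube} and continuity thus show that $\be\mapsto t^{-1}\be^{-3}$ maps $D_t$ into $D_{1/t}$. Likewise $\be\mapsto t\be^{-3}$ maps $D_{1/t}$ into $D_t$. So $D_t$ is stable under
\[
\be\mapsto t^4\be^9.
\]
Now $D_t$ contains a product of $k$ non-trivial arcs of circles centered at $0$, and this map multiplies their angles by $9$. After finitely many iterations we get a product of $k$ full circles. Dividing by a power of $p$ makes all the radii less than $1$.
\end{proof}

\subsection{Sums with a given number of terms}

Set $E_t:=\{\frac\be{\be-1}\mid\be\in Z_t\}\subset K$.

\begin{Lem}\label{lemsums}
There is an integer $N\geq1$ with the following property. For each $\tau\in N\mc O$ and each large enough multiple $M$ of $N$, the number $\tau$ is a sum of exactly $M$ elements of $E_t$, repetitions being allowed.
\end{Lem}

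\begin{proof}
Let $L(w)={\rm Re}\sum c_lw_l$ be a real linear form on $K_{\m R}$ which is non-negative on $E_t$. On the torus of Lemma \ref{lemtorus}, the function
\[
\textstyle L\big(\frac\be{\be-1}\big)=-{\rm Re}\sum\limits_{l=1}^k\sum\limits_{j\geq1}c_l\,\rho_l^j\,e^{ij\theta_l}
\]
is non-negative and has mean zero. It vanishes identically, and hence all the $c_l$ are zero.

So every non-zero linear form takes a negative value on $E_t$. By compactness of the unit sphere of linear forms, the same holds for some finite subset $E\subset E_t$. This means that $0$ is interior to the convex hull of $E$, which has two consequences.

First, the vectors $(\eta,1)$, for $\eta\in E$, span $K\times\m Q$ over $\m Q$. The group they generate therefore contains $N_1\mc O\times\{0\}$ for some $N_1\geq1$. Second, there is a relation $\sum_{\eta\in E}n_\eta\eta=0$ with all $n_\eta>0$. As this linear system is defined over $\m Q$, we may take the $n_\eta$ to be integers. Let $N_2$ be their sum, and put $N=N_1N_2$.

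Write $(\tau,0)$ as an integral combination of the $(\eta,1)$, and add $M/N_2$ times the relation $\sum n_\eta(\eta,1)=(0,N_2)$. For $M$ large, all the coefficients are non-negative.
\end{proof}

The property in Lemma \ref{lemsums} passes to multiples of $N$. We fix an $N$ which works for both $t$ and $1/t$.

\subsection{Proof of Proposition \ref{promain}}

The arithmetic hypothesis on $t$ has not been used so far. It will serve only through the following fact: for every large enough power $r$ of $p$,
\begin{equation}\label{eqarith}
\tfrac12(rt+1)\in\mc O\qquad\text{and}\qquad\tfrac12(r/t+1)\in\mc O.
\end{equation}

\begin{proof}[Proof of Proposition \ref{promain}]
We construct a relation as in Lemma \ref{lemglue}.

\medskip\noindent
\emph{First step: planes that vanish at the origin.} Write
\[
\langle u,W\rangle:=[\sqrt u,W]+[-\sqrt u,W].
\]
Let $g\in K^*$, and let $W_1,\dots,W_m\in K$ satisfy
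\begin{equation}\label{eqW}
W_1+\dots+W_m=g/2.
\end{equation}
Apply Lemma \ref{lemplane} with $\eps=0$ to the $2m=r+1$ numbers $\pm\sqrt{W_j-g}$. Here $s=0$ and $q=g-(r+1)g=-rg$, so the parameter $g$ of that lemma is our $g$. We obtain
\begin{equation}\label{eqrow}
\textstyle[0,(1-r)g]+(r-1)\sum\limits_j\langle W_j-g,\,W_j\rangle\ \in\ \mc P.
\end{equation}
Since $q\neq0$, this element involves a symbol with non-zero first entry. Using \eqref{eqrow} for $g/t$ and the $W_j/t$, and applying $T_t$, we also obtain
\begin{equation}\label{eqcol}
\textstyle[0,(1-r)g]+(r-1)\sum\limits_j\big\langle\frac{W_j-g}{t},\,W_j\big\rangle\ \in\ T_t\mc P.
\end{equation}
We call \eqref{eqrow} a \emph{row of level $g$} and \eqref{eqcol} a \emph{column of level $g$}. Their terms $W_j$ will be of two kinds.

A \emph{link} is a term $W_{g,g'}:=\frac{tg-g'}{t-1}$. It satisfies
\[
W_{g,g'}-g=\frac{g-g'}{t-1}=\frac{W_{g,g'}-g'}{t}.
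\]
So it contributes the same symbols to a row of level $g$ and to a column of level $g'$.

An \emph{end} is a term $W=\frac\be{\be-1}\,g$, where $g$ is the level, $\be\in Z_t$ in the case of a row, and $\be\in Z_{1/t}$ in the case of a column. It satisfies $W=\be(W-g)$. In a row it contributes symbols $[x,\be x^2]$, which lie in $-\mc K_t$ by \eqref{eqZ2}. In a column it contributes symbols $[x,t\be x^2]$, which lie in $\mc K_t$ by \eqref{eqZ3}.

\medskip\noindent
\emph{Second step: links with signed multiplicities.} Choose a $\m Z$-basis $\omega_1,\dots,\omega_n$ of $\mc O$ which does not contain $-1$, and let
\[
\Omega:=\{1,\,1+\omega_1,\dots,1+\omega_n\}\subset K^*.
\]
Every element of $\mc O$ is an integral combination of the elements of $\Omega$ whose coefficients have a prescribed sum. Fix a positive multiple $N'$ of $N$ such that $N'W_{g,g'}/g$ and $N'W_{g,g'}/g'$ lie in $N\mc O$ for all $g,g'\in\Omega$. Neither $\Omega$ nor $N'$ depends on $r$.

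Let $r$ be large. By \eqref{eqarith}, there are integers $\ell_{g,g'}$ and $\ell'_{g,g'}$, indexed by $\Omega\times\Omega$, such that
\begin{align*}
&\textstyle\sum_{g'}\ell_{g,g'}=m,&&\textstyle\sum_{g'}\ell_{g,g'}\,g'=\frac12(rt+1)\,g&&\text{for all }g\in\Omega,\\
&\textstyle\sum_{g}\ell'_{g,g'}=m,&&\textstyle\sum_{g}\ell'_{g,g'}\,g=\frac12(r/t+1)\,g'&&\text{for all }g'\in\Omega.
\end{align*}
Since $m=\frac{r+1}2$, a direct substitution gives
\begin{equation}\label{eqsigned}
\textstyle\sum_{g'}\ell_{g,g'}W_{g,g'}=g/2\qquad\text{and}\qquad\sum_g\ell'_{g,g'}W_{g,g'}=g'/2.
\end{equation}

\medskip\noindent
\emph{Third step: completing by ends.} We claim that the following holds for $r$ large enough. For every $g\in\Omega$, and all integers $k_{g'}\in[0,2N')$ with $k_{g'}\equiv\ell_{g,g'}$ mod $N'$, there is a row of level $g$ in which each link $W_{g,g'}$ is used $k_{g'}$ times and all other terms are ends.

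Indeed, by \eqref{eqsigned}, the number
\[
\textstyle\tau:=\frac12-\sum_{g'}k_{g'}W_{g,g'}/g=\sum_{g'}(\ell_{g,g'}-k_{g'})\,W_{g,g'}/g
\]
belongs to $N\mc O$. The first expression shows that it lies in a finite set independent of $r$. The integer $M:=m-\sum k_{g'}$ is a multiple of $N$, and it is at least $m-2N'|\Omega|$. By Lemma \ref{lemsums}, for $r$ large we can write $\tau=\eta_1+\dots+\eta_M$ with $\eta_j\in E_t$. The chosen links and the ends $\eta_jg$ are $m$ terms which satisfy \eqref{eqW}. This proves the claim.

The same argument, with $\ell'$ and $E_{1/t}$, gives the analogous claim for columns of level $g'$. We fix an $r$ for which both claims hold.

\medskip\noindent
\emph{Fourth step: balancing.} For each $g\in\Omega$ we build $N'$ rows of level $g$, numbered by $i=1,\dots,N'$. Let $a\in[0,N')$ be the remainder of $\ell_{g,g'}$ modulo $N'$. In the $i$-th row we use the link $W_{g,g'}$ exactly $a$ times if $i\leq a$, and $a+N'$ times if $i>a$. In total this link is used
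\[
N'a+N'(N'-a)=N'^2
\]
times. In the same way we build $N'$ columns of each level $g'\in\Omega$, in which each link $W_{g,g'}$ is also used $N'^2$ times in total.

Let $\mu\in\mc P$ be the sum of all these rows, and let $T_t\mu'\in T_t\mc P$ be the sum of all these columns. In $\mu-T_t\mu'$ the links cancel. The symbols $[0,(1-r)g]$ cancel too, since each occurs $N'$ times on each side. Only the ends remain, so that $\mu-T_t\mu'\in-\mc K_t$. Hence there are $\nu,\nu'\in\mc P$ with
\[
\mu+\nu=T_t(\mu'+\nu').
\]
All coefficients here are non-negative, and $\mu$ involves a symbol with non-zero first entry. Lemma \ref{lemglue} concludes the proof.
\end{proof}

\section{The sets of critical values}\label{secproof}

\begin{quotation}
In this last section we pass from Proposition \ref{promain} to the statements of the introduction.
\end{quotation}

\subsection{Units modulo $2$}

The next lemma is a variant of a classical result of Skolem, see \cite{CR}. We include a proof because we need its last assertion.

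\begin{Lem}\label{lemunit}
Let $a$ be an algebraic number which is a unit at all places above $2$. There is an algebraic unit $\eps$ such that $\eps/a$ is odd. If $a$ is real, $\eps$ can be chosen real.
\end{Lem}

\begin{proof}
After multiplying $a$ by an odd integer, we may assume that it lies in the ring of integers $\mc O$ of $\m Q(a)$. Choose $n\geq2$ with $a^n\equiv1$ mod $2\mc O$. Since $a$ and $2$ are coprime, there are $c,c'\in\mc O$ such that
\[
(-a)^{n-1}c+2^{n-1}c'=\tfrac12\big(1-(-a)^n\big).
\]
The polynomial $P(X):=(X-a)^n+2c\,(X-a)^{n-1}+2^nc'$ is monic and $P(0)=1$. So any root $\eps$ of $P$ is a unit. Moreover $\frac{\eps-a}2$ is a root of $Y^n+cY^{n-1}+c'$, and hence $\eps/a$ is odd.

Assume that $a$ is real. For $j\in\m Z$, we may replace $(c,c')$ by $(c+2^{n-1}j,\;c'-(-a)^{n-1}j)$. So we can arrange that $c'<0$. Then $P(a)<0$, and $P$ has a real root.
\end{proof}

\subsection{Proof of Theorems \ref{thmall} and \ref{thmS}}

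\begin{proof}[Proof of Theorem \ref{thmS}]
The implication $(ii)\Rightarrow(i)$ is clear. Assume $(i)$, and write $t=\la/\sqrt d$. By Fact \ref{fact}, $\la$ is odd, and both $\la$ and $d/\la$ are algebraic integers. So $\la$ is an odd $S$-unit, as is the integer $\sqrt d$. This gives $(iii)$.

Let us prove $(iii)\Rightarrow(ii)$. The numbers satisfying $(ii)$ are stable under multiplication. By Propositions \ref{pronet} and \ref{promain}, it is enough to write $t$ as a product of odd $p$-units, with $p\in S$, having no real conjugate. We may assume that $S$ is finite.

Factor the ideal $(t)$ of $\m Q(t)$ as $\prod_{p\in S}\mathfrak a_p$, where $\mathfrak a_p$ involves only primes above $p$. Let $h$ be the class number, and let $a_p$ be an $h$-th root of a generator of $\mathfrak a_p^h$. By Lemma \ref{lemunit}, there is a unit $\eps_p$ such that $t_p:=a_p/\eps_p$ is an odd $p$-unit. The quotient $t/\prod t_p$ is an odd unit, which we absorb in one of the factors. This reduces us to the case where $t$ is an odd $p$-unit.

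Let $\varpi$ be a root of $X^2+X+p$. It is a $p$-unit, and $\varpi^3-1=(\varpi-1)(1-p)$ shows that $\varpi^3$ is odd. Since $\varpi$ and $\ol\varpi$ are coprime non-units, no power $\varpi^j$ with $j\neq0$ is real. Thus, for each conjugate $t'$ of $t$, each of the numbers $t'\varpi^{3j}$ and $t'\ol\varpi^{3j}$ is real for at most one value of $j$. For $j$ large, $t=(t\varpi^{3j})\cdot\varpi^{-3j}$ is the required factorization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmall}]
Let $t=\la/\sqrt d$ with $\la\in\mc C_G$. If $d\equiv1$ mod $4$, then $\sqrt d$ is odd and so is $t$. If $d\equiv3$ mod $4$, then $i\sqrt d$ is odd and so is $it$.

Conversely, an odd number is an $S$-unit for some finite set $S$ of odd primes, so Theorem \ref{thmS} applies to it. If $it$ is odd, write $t=i\cdot(-it)$ and use that $i$ is a normalized critical value of $\m Z/3\m Z$, by \cite[Lemma 4.1]{BIII}.
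\end{proof}

\subsection{Proof of Theorem \ref{thmdual}}

\begin{Lem}\label{lemdouble}
If $s$ is a normalized critical value of $G$, then $s/\ol s$ is a normalized self-dual critical value of $G\times G$.
\end{Lem}

\begin{proof}
Fix a symmetric non-degenerate pairing $\bf e$ on $G$, and let $f$ be critical with normalized value $s$. Then $f^\dagger$ has normalized value $1/\ol s$, and $f\otimes f^\dagger$ has normalized value $s/\ol s$. Endow $G\times G$ with the symmetric non-degenerate pairing
\[
\big((x,y),(x',y')\big)\mapsto{\bf e}(x,y')\,{\bf e}(y,x').
\]
For this pairing $(f_1\otimes f_2)^\dagger=f_2^\dagger\otimes f_1^\dagger$. Hence $f\otimes f^\dagger$ is fixed by $\dagger$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdual}]
The conditions are necessary, by Theorems \ref{thmall} and \ref{thmS} and because self-dual values have modulus $\sqrt d$.

Let $t$ be an odd $S$-unit with $|t|=1$. By Theorem \ref{thmS} and Lemma \ref{lemdouble}, it suffices to find an odd $S$-unit $s$ with $s/\ol s=t$. Let $\omega=e^{2i\pi/3}$ and
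\[
s_0:=-(\omega+t\,\ol\omega)=1-(t-1)\,\ol\omega.
\]
This number is odd, and $s_0=t\,\ol{s_0}$. The real number $|s_0|$ is a unit at all places above $2$, because its square $s_0\ol{s_0}$ is odd. By Lemma \ref{lemunit}, there is a real unit $\eps$ such that $\eps/|s_0|$ is odd. Then $s:=s_0\,\eps/|s_0|$ is odd and $s/\ol s=t$. Since $s^2=t\eps^2$, it is an $S$-unit.

It remains to treat the case where $|t|=1$ and $it$ is odd. Self-dual values are stable under products, and $i\sqrt3$ is self-dual on $\m Z/3\m Z$ by \cite[Lemma 4.1]{BIII}. So we conclude as in the proof of Theorem \ref{thmall}.
\end{proof}

Lemma \ref{lemdouble} with $s=1$ shows that $p$ is self-dual on $\m F_p^2$. Hence the sets $p^{-n}\mc B_{\m F_p^{2n}}$ also increase with $n$.

\subsection{Number fields}

\begin{proof}[Proof of Corollary \ref{corfields}]
$a)$ If $N\alpha$ is critical, it is odd, and so is $\alpha$. If $\alpha$ is odd, Theorem \ref{thmS} gives a group of order $N^2$, with $N$ odd, on which $N\alpha$ is critical.

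$b)$ Apply $a)$ to $\alpha=1+2\theta$, where $\theta$ is an algebraic integer generating the field.

$c)$ If $\la\in\mc B_G$, then $\ol\la=|G|/\la$ lies in $\m Q(\la)$. Conversely, assume that complex conjugation induces a non-trivial automorphism $c$ of $K$. For distinct embeddings $\sigma,\sigma'$ of $K$, the polynomial $X_\sigma X_{\sigma'c}-X_{\sigma'}X_{\sigma c}$ is non-zero. Since $1+2\mc O_K$ is Zariski dense in $K\otimes\m C$, it contains an element $s$ at which none of these polynomials vanishes. Then $t=s/\ol s$ generates $K$, is odd, and has modulus $1$. By Theorem \ref{thmdual}, an integer multiple of $t$ is a self-dual critical value.
\end{proof}

\subsection{Locally compact groups}

In \cite[\S1.3]{BIII}, the equation
\begin{equation}\label{eqlc}
\textstyle\int_Gf(x+y)f(x-y)\,dy=\la f(x)^2
\end{equation}
is also proposed for locally compact abelian groups $G$. For the following groups, our results give the exact list of values.

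\begin{Cor}
Let $p$ be an odd prime and $G=\m F_p((T))$, with the Haar measure for which $\m F_p[[T]]$ has mass $1$. Equation \eqref{eqlc} has a non-zero locally constant solution with compact support if and only if $\la$ is an odd $p$-unit.
\end{Cor}

\begin{proof}
A locally constant function with compact support is, for $n$ large, a function on $T^{-n}\m F_p[[T]]/T^n\m F_p[[T]]\simeq\m F_p^{2n}$. Equation \eqref{eqlc} then reads $Qf=p^n\la f^2$, and Theorem \ref{thmS} applies.
\end{proof}

\begin{Rmq}
On $G=\m R$, the only solutions recorded in \cite{BIII} are Gaussian. There are others. Let $\gamma_j(x)=e^{-\pi x^2/2+2\pi(1+i)jx}$ for $j\in\m Z$. Then
\[
\textstyle\int_{\m R}\gamma_j(x+y)\gamma_k(x-y)\,dy=e^{2i\pi(j-k)^2}\gamma_j(x)\gamma_k(x)=\gamma_j(x)\gamma_k(x).
\]
Hence every finite linear combination of the $\gamma_j$ is a Schwartz solution of \eqref{eqlc} with $\la=1$.
\end{Rmq}

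\end{document}
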